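\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\YES}{\textsc{Yes}}
\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\PCSP}{PCSP}
\DeclareMathOperator{\LC}{LC}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ar}{ar}
\DeclareMathOperator{\ex}{ex}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{A short proof that aperiodic promise CSPs have linear width}
\author{Claude}
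\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ciardo and \v{Z}ivn\'y proved that the local-consistency algorithm needs linearly many levels to solve a promise constraint satisfaction problem whose strong template is aperiodic and whose weak template is loopless. We give a short, self-contained proof of their theorem.
It rests on one inequality, valid in every instance: a minimal set of variable--constraint incidences that refutes a partial assignment has size at most proportional to the number of assigned variables plus the number of its independent cycles. This replaces the structural analysis of sparse hypergraphs of large girth, and the instances it calls for come from a first-moment computation.
The resulting constant is explicit, and the linear lower bound for approximate graph homomorphism follows.
\end{abstract}

\section{Introduction}

The \emph{constraint satisfaction problem} $\CSP(\A)$ asks whether a given relational structure $\X$ has a homomorphism to a fixed finite structure $\A$; if it does, we write $\X\to\A$. A basic way to attack it is to enforce \emph{local consistency}, that is, to look for a coherent family of partial solutions on at most $\kappa$ variables each. The least level $\kappa$ at which this test is reliable is the \emph{width} of the problem. The study of width goes back to Feder and Vardi~\cite{FV98}, and the CSPs of bounded width are now completely understood~\cite{BK14}.

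Much less is known about \emph{promise} CSPs~\cite{BG21,BBKO21}. Here two structures $\A\to\B$ are fixed, and $\PCSP(\A,\B)$ asks to tell the instances with $\X\to\A$ from those with $\X\not\to\B$. When $\A$ and $\B$ are undirected graphs, this is the \emph{approximate graph homomorphism problem}, which includes approximate graph colouring. The polymorphisms that characterise bounded width for CSPs fail to do so in this setting~\cite{AD22}. Ciardo and \v{Z}ivn\'y~\cite{CZ24} found a combinatorial criterion for hardness instead. They call $\A$ \emph{aperiodic} if, roughly, walks of some fixed length and of any prescribed orientation join every two of its elements, and they showed that this forces the width to be linear in the number of variables.

\paragraph{Contributions}
We give a short proof of their theorem. To see the idea, consider a graph that is minimal without a homomorphism to the cycle $\C_p$. If $p$ is even, it can be an arbitrarily long odd cycle: a large graph with a single cycle. If $p$ is odd, it has neither a leaf nor a long path through vertices of degree two, because such a piece could be deleted and coloured afterwards. By the handshaking lemma, its number of independent cycles is then at least proportional to its size.

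This argument works for every aperiodic structure, and with some variables assigned in advance, provided that minimality is taken with respect to single \emph{incidences} between variables and constraints. Whatever the arities, one then only has to argue about paths in a graph. The outcome is an inequality (Theorem~\ref{thm_obstructions}) that assumes nothing about the instance, and from which the main result of~\cite{CZ24} quickly follows in full.

\begin{thm}[\cite{CZ24}]
\label{thm_main}
If $\A$ is an aperiodic relational structure, $\B$ is loopless,\footnote{A \emph{loop} of $\B$ is an element $b$ such that $(b,\dots,b)$ lies in every relation of $\B$.} and $\A\to\B$, then $\PCSP(\A,\B)$ has linear width.
\end{thm}

\begin{cor}[\cite{CZ24}]
\label{cor_graphs}
If $\A\to\B$ are undirected graphs, $\A$ is not bipartite, and $\B$ has no loop, then $\PCSP(\A,\B)$ has linear width.
\end{cor}

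The proof occupies Sections~\ref{sec_obstructions}--\ref{sec_together} and uses no outside result beyond Markov's inequality and the estimate $\binom{m}{j}\leq(\eu m/j)^j$.

\paragraph{Related work}
Atserias and Dalmau~\cite{AD22} proved Theorem~\ref{thm_main} for walks of length two, and we keep their general plan: sample a sparse instance, and retain the partial assignments that have no small refutation. In particular, the extension step in Section~\ref{sec_consistency} is theirs. The plan descends from lower bounds for resolution~\cite{CS88,BW01}, where long paths of constraints were exploited by Molloy and Salavatipour~\cite{MS07} and by Chan and Molloy~\cite{CM13}.

The proof in~\cite{CZ24} finds linearly many disjoint pendent hyperedges or long chains of hyperedges in any sparse hypergraph of large girth, by combining three counting propositions. It secures girth and sparsity by separate probabilistic arguments, the second imported from~\cite{AD22}, and it handles signatures with several relations through minion homomorphisms. Chan and Ng~\cite{CN25} later obtained linear lower bounds for random instances of the closely related \emph{null-constraining} CSPs, using notions of closure and boundary that serve several hierarchies at once. Building on that closure, Conneryd, Ghannane, and Pang~\cite{CGP26} simplified the lower bound of~\cite{CN25} for the stronger cohomological algorithm, which assumes an additional laxness condition. The proof below needs no closure operator, no structural lemma about hypergraphs, and no separate treatment of girth.

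Its other ingredients have familiar sources. Deleting long paths and suppressing vertices of degree two is the usual way to map sparse graphs to odd cycles~\cite{GGH01,NO14}. Edge-induced subgraphs of the incidence graph appear in the sum-of-squares lower bounds of~\cite{KMOW17}. Repairing a random instance by deleting vertices is the method of Erd\H{o}s and Hajnal~\cite{EH66}. Our contribution is Theorem~\ref{thm_obstructions} and the short route from it to Theorem~\ref{thm_main}.

\paragraph{Notation}
We write $\N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. A structure $\A$ has a finite nonempty domain $A$ of size $n_\A$ and, for each symbol $R_i$ of a finite signature $R_1,\dots,R_\ell$, a relation $R_i^\A\subseteq A^{\ar(R_i)}$, where $\ar(R_i)\in\N$. A homomorphism is a map between domains that, applied entrywise, sends each relation into the corresponding one. Graphs used in the proofs may have parallel edges. A \emph{subgraph} $H$ is given by a set $E(H)$ of edges, and $V(H)$ is the set of their endpoints.

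\section{Overview of results and techniques}

To pass the local-consistency test, we must be able to extend a partial assignment $f$ to a new variable $x$. If each of the $n_\A$ possible values of $x$ is refuted by a small part of the instance, then $f$ is refuted by the union of these parts. The union may be $n_\A$ times larger, so we need a way of shrinking refutations. We show that minimal refutations are either very small or rich in cycles (\emph{obstructions}), construct an instance whose small parts are poor in cycles (\emph{sparsity}), and conclude that the test accepts it (\emph{consistency}).

\subsection{Aperiodicity}

Let $r=\ar(R_1)+\dots+\ar(R_\ell)$. Every $r$-tuple splits into $\ell$ consecutive \emph{blocks}, the $i$-th of length $\ar(R_i)$. Let $R=R_1^\A\times\dots\times R_\ell^\A\subseteq A^r$ be the set of tuples whose $i$-th block lies in $R_i^\A$ for all $i$.

\begin{defn}[\cite{CZ24}]
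\label{defn_aperiodic}
The structure $\A$ is \emph{aperiodic} if $R\neq\emptyset$ and some $\tau\in\N$ has the following property. For all $a,b\in A$ and all positions $i_1\neq j_1,\dots,i_\tau\neq j_\tau$ in $[r]$, there are elements $a=a_0,a_1,\dots,a_\tau=b$ of $A$ and tuples $\mathbf{t}_1,\dots,\mathbf{t}_\tau\in R$ such that each $\mathbf{t}_k$ has $a_{k-1}$ in position $i_k$ and $a_k$ in position $j_k$. The least such $\tau$ is the \emph{mixing time} of $\A$.
\end{defn}

From now on, $\A$ is aperiodic with mixing time $\tau$, and $r\geq 2$. This loses nothing for Theorem~\ref{thm_main}: if $r\leq 1$, then $\A$ has a loop, and so does every $\B$ with $\A\to\B$. By choosing $a$ and $i_1$ freely in Definition~\ref{defn_aperiodic}, we see that
\begin{equation}
\label{eq_onto}
\text{for all $a\in A$ and $i\in[r]$, some tuple of $R$ has $a$ in position $i$.}
\end{equation}

\subsection{Obstructions}

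Take a list of tuples in $[n]^r$. We call its members \emph{constraints}, and the elements of $[n]$ \emph{variables}. The \emph{incidence graph} $G$ of the list has a node for each variable and for each constraint. For each constraint $c$ and each $i\in[r]$, it has an edge \emph{of position $i$} joining $c$ to the $i$-th entry of $c$. The associated instance $\X_G$ has domain $[n]$, and its $i$-th relation consists of the $i$-th blocks of the constraints.

A \emph{labelling} of $G$ gives each variable an element of $A$ and each constraint a tuple of $R$. It \emph{satisfies} an edge of position $i$ between $c$ and $x$ if the $i$-th entry of the label of $c$ equals the label of $x$.

\begin{defn}
Let $f$ be a partial map from $[n]$ to $A$. A subgraph $H$ of $G$ is an \emph{obstruction} to $f$ if no labelling that extends $f$ satisfies all edges of $H$. It is \emph{minimal} if no proper subgraph of $H$ is an obstruction to $f$.
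\end{defn}

The empty subgraph is never an obstruction. For a subgraph $H$, let $m_H$ be the number of constraints in $V(H)$, and define the \emph{excess} of $H$ by
\[
\ex(H)=|E(H)|-|V(H)|+1 .
\]
When $H$ is connected, this is its number of independent cycles.

\begin{thm}
\label{thm_obstructions}
Every minimal obstruction $H$ to a partial map $f$ satisfies $m_H\leq 3\tau\,\bigl(|\dom(f)|+\ex(H)\bigr)$.
\end{thm}

\subsection{Sparsity}

Theorem~\ref{thm_obstructions} tells us which instances to look for. Call $G$ \emph{$(\gamma,\eta)$-sparse} if $\ex(H)\leq\eta\, m_H$ for every subgraph $H$ with $1\leq m_H\leq\gamma$. A cycle has excess $1$, so this one condition excludes short cycles as well as small dense parts.

\begin{thm}
\label{thm_sparsity}
Let $q\in\N$ and $\eta>0$, and put $\delta=\frac1r\bigl(25r(4q)^r\bigr)^{-1/\eta}$. For every $n\in\N$, there is a list of constraints over $[n]$ such that its incidence graph is $(\delta n,\eta)$-sparse and every map $[n]\to[q]$ is constant on some constraint.
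\end{thm}

\subsection{Consistency}

In a $(\gamma,\frac{1}{6\tau})$-sparse graph, the excess term of Theorem~\ref{thm_obstructions} is at most $m_H/2$ whenever $m_H\leq\gamma$. It can thus be absorbed into the left-hand side, which gives the shrinking step we wanted. Below, $\LC^\kappa(\X,\A)=\YES$ means that level $\kappa$ of the algorithm accepts $\X$; see Section~\ref{sec_algorithm}.

\begin{thm}
\label{thm_consistency}
If $G$ is $(\gamma,\frac1{6\tau})$-sparse and $\kappa\in\N$ satisfies $6\tau n_\A\kappa\leq\gamma$, then $\LC^\kappa(\X_G,\A)=\YES$.
\end{thm}

\subsection{Epilogue}

The proof shows that the width on $n$ variables exceeds $\epsilon n$ for every $n$, where
\begin{equation}
\label{eq_epsilon}
\epsilon=\frac{1}{6\tau r\,n_\A}\,\bigl(25r(4n_\B)^r\bigr)^{-6\tau}.
\end{equation}
This is an inverse polynomial in $n_\B$. Hence, for fixed $\A$, the algorithm still needs $n^{1-o(1)}$ levels if $\B$ is allowed to have $n^{o(1)}$ elements. For graph colouring, a bound of this kind with a better exponent appears in~\cite{AD22}.

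As observed in~\cite{CZ24}, it suffices in Theorem~\ref{thm_main} that some aperiodic $\A'$ maps homomorphically to $\A$. Indeed, composing with that homomorphism turns a strategy for $\X$ and $\A'$ (Section~\ref{sec_algorithm}) into one for $\X$ and $\A$.

\begin{proof}[Proof of Corollary~\ref{cor_graphs}]
We have $\C_p\to\A$ for some odd $p\geq3$. Any two vertices of $\C_p$ are joined by a path of even length at most $p-1$, and hence by a walk of length exactly $p-1$. As the edge relation is symmetric, $\C_p$ is aperiodic, and we can take $\A'=\C_p$.
\end{proof}

\section{The local-consistency algorithm}
\label{sec_algorithm}

We use the same conventions as~\cite{CZ24}. A partial map $f$ from $X$ to $A$ is a \emph{partial homomorphism} if $f(\mathbf{x})\in R_i^\A$ whenever $\mathbf{x}\in R_i^\X$ has all its entries in $\dom(f)$. For $\kappa\in\N$, a \emph{$\kappa$-strategy} for $\X$ and $\A$ is a nonempty family $\F$ of partial homomorphisms with two properties. It is closed under restrictions; and, for each $f\in\F$ with $|\dom(f)|<\kappa$ and each $x\in X\setminus\dom(f)$, it contains an extension of $f$ to $\dom(f)\cup\{x\}$.

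Level $\kappa$ of the algorithm accepts, written $\LC^\kappa(\X,\A)=\YES$, exactly when a $\kappa$-strategy exists. Level $0$ always accepts. The problem $\PCSP(\A,\B)$ has \emph{linear width} if there is $\epsilon>0$ such that, for every $n\in\N$, some $n$-element structure $\X$ satisfies both $\LC^{\lfloor\epsilon n\rfloor}(\X,\A)=\YES$ and $\X\not\to\B$.

\section{Obstructions}
\label{sec_obstructions}

\begin{thm*}[Theorem~\ref{thm_obstructions} restated]
Every minimal obstruction $H$ to a partial map $f$ satisfies $m_H\leq 3\tau\,\bigl(|\dom(f)|+\ex(H)\bigr)$.
\end{thm*}

\begin{proof}
Let $U=\dom(f)$. All labellings below extend $f$, and degrees are taken in $H$. By minimality, every proper subgraph of $H$ can be satisfied. In particular, $H$ is connected, since labellings satisfying its components could otherwise be combined.

\emph{Every node of degree $1$ lies in $U$.} If $v\notin U$ had degree $1$, we could satisfy all edges but the one at $v$, and then relabel $v$ so as to satisfy that edge too. This is immediate if $v$ is a variable, and it follows from~\eqref{eq_onto} if $v$ is a constraint.

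Fix any node of $H$ as a root. Call a node of $H$ a \emph{junction} if it is the root, lies in $U$, or has degree at least $3$. All other nodes have degree $2$. Since $H$ is connected and has a junction, its edges are partitioned into \emph{threads}: paths, possibly closed, whose ends are junctions and whose inner nodes are not.

\emph{Every thread has at most $2\tau$ edges.} A longer thread would contain a path $x_0,c_1,x_1,\dots,c_\tau,x_\tau$ in which the $x_k$ are variables and the $c_k$ are constraints. Satisfy all edges of $H$ outside this path. The two edges at $c_k$ have different positions. So, by Definition~\ref{defn_aperiodic}, we can satisfy the path by relabelling its inner nodes, whatever the labels of $x_0$ and $x_\tau$ are. These inner nodes lie outside $U$ and meet no other edge of $H$, so we have satisfied $H$, a contradiction.

Suppose there are $t$ threads and $s$ junctions. Each thread has one more edge than it has inner nodes, so $\ex(H)=t-s+1$. The degrees of the junctions add up to $2t$, and all but at most $|U|+1$ of them are at least $3$. Therefore
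\[
|U|+\ex(H)=t-(s-|U|-1)\geq t-\frac{2t}{3}=\frac t3 .
\]
Finally, every constraint of $H$ has degree at least $2$, so $2m_H\leq|E(H)|\leq 2\tau t$. Hence $m_H\leq\tau t\leq3\tau(|U|+\ex(H))$.
\end{proof}

\section{Sparsity}
\label{sec_sparsity}

\begin{thm*}[Theorem~\ref{thm_sparsity} restated]
Let $q\in\N$ and $\eta>0$, and put $\delta=\frac1r\bigl(25r(4q)^r\bigr)^{-1/\eta}$. For every $n\in\N$, there is a list of constraints over $[n]$ such that its incidence graph is $(\delta n,\eta)$-sparse and every map $[n]\to[q]$ is constant on some constraint.
\end{thm*}

\begin{proof}
Let $D=(2q)^r$, and draw $Dn$ constraints from $[n]^r$ uniformly and independently. A fixed set of at least $\frac n{2q}$ variables contains all entries of a given constraint with probability at least $\frac1D$. So the probability that some such set contains no constraint is at most $2^n(1-\frac1D)^{Dn}\leq(2/\eu)^n<\frac34$.

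Call a set of $j$ constraints \emph{dense} if $1\leq j\leq\delta n$ and it is the set of constraints of a subgraph $H$ with $\ex(H)>\eta j$. Fix $j\leq\delta n$ of the constraints and reveal their $rj$ entries one at a time. Given the earlier entries, each one repeats an earlier value with probability at most $rj/n\leq 1$. If the set is dense, as witnessed by $H$, the number of repeats is at least
\[
\sum_{x\in V(H)\cap[n]}(\deg_H(x)-1)=|E(H)|-(|V(H)|-j)=\ex(H)+j-1>(1+\eta)j-1 .
\]
There are at most $2^{rj}$ choices for which entries are the repeats. Thus the expected number of dense sets of size $j$ is at most
\[
\Bigl(\frac{\eu Dn}{j}\Bigr)^{j}\,2^{rj}\Bigl(\frac{rj}{n}\Bigr)^{(1+\eta)j-1}
\leq n\bigl(\eu r(4q)^r(r\delta)^\eta\bigr)^j
=n\Bigl(\frac{\eu}{25}\Bigr)^j\leq\frac{n}{9^{j}} .
\]
These bounds sum to at most $\frac n8$. By Markov's inequality, the probability that there are $\frac n2$ or more dense sets is at most $\frac14$.

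Fix an outcome in which neither bad event occurs. For each dense set, mark one variable occurring in it, and delete all constraints that contain a marked variable. No dense set survives, so the remaining incidence graph is $(\delta n,\eta)$-sparse. More than $\frac n2$ variables are unmarked, so any map $[n]\to[q]$ is constant on a set of at least $\frac n{2q}$ unmarked variables. This set contains a constraint, and that constraint was not deleted.
\end{proof}

\section{Consistency}
\label{sec_consistency}

\begin{thm*}[Theorem~\ref{thm_consistency} restated]
If $G$ is $(\gamma,\frac1{6\tau})$-sparse and $\kappa\in\N$ satisfies $6\tau n_\A\kappa\leq\gamma$, then $\LC^\kappa(\X_G,\A)=\YES$.
\end{thm*}

\begin{proof}
Call a subgraph $H$ \emph{small} if $m_H\leq\gamma$. If $f$ has a small obstruction, then it has a small minimal one $H$. Theorem~\ref{thm_obstructions} and sparsity give $m_H\leq3\tau|\dom(f)|+m_H/2$, that is,
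\begin{equation}
\label{eq_shrink}
m_H\leq6\tau\,|\dom(f)| .
\end{equation}
Let $\F$ consist of the partial maps $f$ with $|\dom(f)|\leq\kappa$ that have no small obstruction. We check that $\F$ is a $\kappa$-strategy.

Obstructions are nonempty, so~\eqref{eq_shrink} shows that $\F$ contains the empty map. An obstruction to a restriction of $f$ is an obstruction to $f$, so $\F$ is closed under restrictions. Next, let $f\in\F$, and let $\mathbf{x}$ be the $i$-th block of a constraint $c$, with all its entries in $\dom(f)$. The edges at $c$ form a small subgraph, so some labelling extending $f$ satisfies them. Then $f(\mathbf{x})$ is the $i$-th block of the label of $c$, which lies in $R_i^\A$. Hence $f$ is a partial homomorphism.

Finally, let $f\in\F$ with $|\dom(f)|<\kappa$, and let $x\notin\dom(f)$. For $a\in A$, let $f_a$ extend $f$ by $x\mapsto a$. If no $f_a$ is in $\F$, then by~\eqref{eq_shrink} each $f_a$ has an obstruction $H_a$ with at most $6\tau\kappa$ constraints. Every labelling that extends $f$ extends some $f_a$, so $\bigcup_{a\in A}H_a$ is an obstruction to $f$. It has at most $6\tau n_\A\kappa\leq\gamma$ constraints, which contradicts $f\in\F$.
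\end{proof}

\section{Everything together}
\label{sec_together}

\begin{thm*}[Theorem~\ref{thm_main} restated]
If $\A$ is an aperiodic relational structure, $\B$ is loopless, and $\A\to\B$, then $\PCSP(\A,\B)$ has linear width.
\end{thm*}

\begin{proof}
Apply Theorem~\ref{thm_sparsity} with $q=n_\B$ and $\eta=\frac1{6\tau}$, and put $\epsilon=\frac{\delta}{6\tau n_\A}$, which is the value in~\eqref{eq_epsilon}. Given $n\in\N$, let $G$ be the resulting incidence graph. We have $\LC^{\lfloor\epsilon n\rfloor}(\X_G,\A)=\YES$: this holds by convention if $\lfloor\epsilon n\rfloor=0$, and by Theorem~\ref{thm_consistency} with $\gamma=\delta n$ otherwise. On the other hand, a homomorphism from $\X_G$ to $\B$ would take a constant value $b$ on some constraint, and hence on each of its blocks. This would make $b$ a loop of $\B$. Therefore $\X_G\not\to\B$.
\end{proof}

{\small
\begin{thebibliography}{99}

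\bibitem{AD22}
A.~Atserias and V.~Dalmau.
Promise constraint satisfaction and width.
In \emph{Proc.\ SODA}, 2022. arXiv:2107.05886.

\bibitem{BBKO21}
L.~Barto, J.~Bul\'in, A.~Krokhin, and J.~Opr\v{s}al.
Algebraic approach to promise constraint satisfaction.
\emph{J.\ ACM}, 68(4), 2021.

\bibitem{BK14}
L.~Barto and M.~Kozik.
Constraint satisfaction problems solvable by local consistency methods.
\emph{J.\ ACM}, 61(1), 2014.

\bibitem{BW01}
E.~Ben-Sasson and A.~Wigderson.
Short proofs are narrow---resolution made simple.
\emph{J.\ ACM}, 48(2), 2001.

\bibitem{BG21}
J.~Brakensiek and V.~Guruswami.
Promise constraint satisfaction: Algebraic structure and a symmetric Boolean dichotomy.
\emph{SIAM J.\ Comput.}, 50(6), 2021.

\bibitem{CM13}
S.~O. Chan and M.~Molloy.
A dichotomy theorem for the resolution complexity of random constraint satisfaction problems.
\emph{SIAM J.\ Comput.}, 42(1), 2013.

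\bibitem{CN25}
S.~O. Chan and H.~T. Ng.
How random CSPs fool hierarchies: II.
In \emph{Proc.\ STOC}, 2025. ECCC TR25-026.

\bibitem{CS88}
V.~Chv\'atal and E.~Szemer\'edi.
Many hard examples for resolution.
\emph{J.\ ACM}, 35(4), 1988.

\bibitem{CZ24}
L.~Ciardo and S.~\v{Z}ivn\'y.
The periodic structure of local consistency.
arXiv:2406.19685, 2024.

\bibitem{CGP26}
J.~Conneryd, Y.~Ghannane, and S.~Pang.
Lower bounds for CSP hierarchies through ideal reduction.
In \emph{Proc.\ SODA}, 2026. arXiv:2511.17272.

\bibitem{EH66}
P.~Erd\H{o}s and A.~Hajnal.
On chromatic number of graphs and set-systems.
\emph{Acta Math.\ Acad.\ Sci.\ Hungar.}, 17, 1966.

\bibitem{FV98}
T.~Feder and M.~Y. Vardi.
The computational structure of monotone monadic SNP and constraint satisfaction: A study through Datalog and group theory.
\emph{SIAM J.\ Comput.}, 28(1), 1998.

\bibitem{GGH01}
A.~Galluccio, L.~A. Goddyn, and P.~Hell.
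High-girth graphs avoiding a minor are nearly bipartite.
\emph{J.\ Combin.\ Theory Ser.\ B}, 83(1), 2001.

\bibitem{KMOW17}
P.~K. Kothari, R.~Mori, R.~O'Donnell, and D.~Witmer.
Sum of squares lower bounds for refuting any CSP.
In \emph{Proc.\ STOC}, 2017. arXiv:1701.04521.

\bibitem{MS07}
M.~Molloy and M.~R. Salavatipour.
The resolution complexity of random constraint satisfaction problems.
\emph{SIAM J.\ Comput.}, 37(3), 2007.

\bibitem{NO14}
J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez.
A note on circular chromatic number of graphs with large girth and similar problems.
arXiv:1402.3142, 2014.

\end{thebibliography}
}

\end{document}
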